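\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{The scaling limit of critical multi-particle DLA on the line\\ for general initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-particle diffusion limited aggregation on the half line at the critical density one. Particles perform independent random walks, and the aggregate advances by one site whenever one of them tries to enter it. For iid initial occupation numbers with finite variance $\sigma^2$, we show that the aggregate grows like $t^{2/3}$. Its scaling limit is the inverse of an integrated Bessel process of dimension $1+2/\sigma^2$. This was conjectured by Elboim, Nam and Sly, who proved it for Poisson occupation numbers. The limit is deterministic for $\sigma=0$ and has times of infinite speed exactly if $\sigma^2>2$. Our proof compares the particles ahead of the aggregate with a Poisson equilibrium. It expresses the limit through an ordinary differential equation driven by the initial configuration.
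\end{abstract}

\section{Introduction}

Many deposits grow by capturing particles which diffuse in a surrounding medium. In diffusion limited aggregation (DLA), the particles arrive one at a time \citep{WS}. If the medium has a positive concentration, many of them move at once and the deposit depletes its own neighbourhood. This leads to \emph{multi-particle DLA} \citep{Voss}. See \cite{SS} for results in two and more dimensions and \cite{PWZ} for a recent variant.

On the \emph{half line}, the aggregate is an interval and its end point works as a ratchet. It advances by one site when a particle tries to enter the aggregate, and it never retreats. All other particles on the new site are absorbed as well, without contributing to growth. Since every step consumes at least one particle, density one is critical.

\medskip

Rigorous work has concentrated on Poisson initial configurations. The aggregate grows like $\sqrt t$ below density one \citep{KS} and linearly above it \citep{Sly}. At density one, \cite{SR} gave a heuristic argument for growth of order $t^{2/3}$. \cite{DT} found the scaling limit of a frictionless model, in which no particle is wasted, and obtained an upper bound of this order. Another related system with a moving barrier is studied by \cite{BFH}. Finally, \cite{ENS} proved growth of order $t^{2/3}$ and identified the scaling limit. They start from a formula of \cite{Sly}, which gives the growth rate as a function of the past of the aggregate, and expand it to second order. This formula is specific to Poisson configurations.

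Free random walks forget their initial law locally, but \cite{ENS} predicted that the critical aggregate remembers it. Part~(3) of their Conjecture~1 states that for iid occupation numbers with mean one and variance $\sigma^2$,
\begin{equation}\label{eq:conj}
\big(t^{-2/3}X_{st}\big)_{s>0}\Longrightarrow\Big(\int_0^sZ_r\,dr\Big)_{s>0},\qquad
dZ=(4\sigma^2-4)Z^4\,dr+2\sigma Z^{5/2}\,dB,\quad Z_0=\infty ,
\end{equation}
where $X_t$ is the size of the aggregate. To our knowledge, even a lower bound of order $t^{2/3}$ has been available only in the Poisson case.

\medskip

The goal of this paper is to prove \eqref{eq:conj} for every finite variance (Theorem~\ref{T:iid}). Our use of a Poisson equilibrium echoes the study of a Brownian ratchet by \cite{DKP}. There, too, the motion of a boundary depends on its whole history. They replace the molecules on one side of the boundary by their Poisson equilibrium, which leads to a differential equation for the speed, and they obtain a one-sided bound by thinning, i.e.\ by discarding part of the history. For their ratchet the equilibrium is an approximation, checked by simulation. For the critical aggregate we show that it is asymptotically exact. We discard all of the history except for a deterministic barrier, and improve the barrier step by step.

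The equilibrium is needed only to first order, because the fluctuations enter through an exact balance of mass. The use of this balance and of phantom particles is due to \cite{DT}, and counting the wasted particles is part of the heuristics of \cite{SR}. We use no theorem from these papers or from \cite{ENS}. Our argument applies to a fixed initial configuration and gives the limit as a function of it (Theorem~\ref{T:quenched}).

\section{The model}

It is convenient to let every particle continue its walk after it has been absorbed.

\begin{definition}[Multi-particle DLA on the half line]\label{def:model}
Start $\eta(z)$ particles at $z=1,2,\dots$, where $\sum_{z\le y}\eta(z)=O(y)$. Particle $i$ follows a simple symmetric random walk $w_i$ with jump rate one, independently of the others. The \emph{front} $(X_t)_{t\ge0}$ starts in $X_0=0$. Particle $i$ is \emph{alive} at time $t$ if $w_i(s)>X_s$ for all $s\le t$, and \emph{absorbed} otherwise.

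Whenever a live particle jumps from $X_{t-}+1$ to $X_{t-}$, the front moves up by one, to $y$ say, and we set $T_y:=t$, with $T_0:=0$. This particle is the \emph{trigger} of $y$. The other particles absorbed at time $T_y$, all of which sit at $y$, are the \emph{passengers} of $y$. Let $L(y)$ be the total number of passengers of $1,\dots,y$, and set
\[
F(y):=\sum_{z=1}^y(\eta(z)-1),\qquad D(y):=L(y)-F(y).
\]
We call $D$ the \emph{deficit}.
\end{definition}

\begin{remark}[Interpretation]\label{rem:del}
The aggregate at time $t$ is $\{0,\dots,X_t\}$. The times $T_y$ are well defined, since only finitely many particles visit a given site in finite time. The deficit $D(y)$ is the number of particles absorbed by time $T_y$, minus the number which started in $[1,y]$.

Only triggers influence the front. Hence, \emph{deleting particles which are not triggers up to time $t$ does not change $(X_s)_{s\le t}$}. We refer to this as the deletion property.
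\end{remark}

\begin{theorem}[Scaling limit, iid configurations]\label{T:iid}
Let $\eta(1),\eta(2),\dots$ be iid with mean $1$ and variance $\sigma^2<\infty$. If $\sigma>0$, let $\bar D/\sigma$ be a Bessel process of dimension $1+2/\sigma^2$, started in $0$. If $\sigma=0$, let $\bar D(x)=\sqrt{2x}$. Let $\bar X$ be the inverse function of $\bar T(x):=2\int_0^x\bar D(y)\,dy$. Then,
\[
\big(t^{-2/3}X_{st}\big)_{s\ge0}\Longrightarrow(\bar X_s)_{s\ge0}\qquad\text{as }t\to\infty,
\]
in the topology of locally uniform convergence.
\end{theorem}

\begin{remark}[The conjectured equation and the threshold $\sigma^2=2$]
We have $\bar X_s=\int_0^sZ_r\,dr$ with $Z_r:=1/(2\bar D(\bar X_r))$. As long as it is positive, $U_r:=\bar D(\bar X_r)$ solves $dU=2Z^2\,dr-\sigma\sqrt Z\,dB$ for a Brownian motion $B$. It\^o's formula for $Z=1/(2U)$ gives the equation in \eqref{eq:conj}.

For $\sigma^2\le2$, including equality, $\bar D$ does not return to $0$, and $\bar X$ is continuously differentiable on $(0,\infty)$. For $\sigma^2>2$, the speed $Z$ reaches $\infty$ and is reflected there instantaneously. For one particle per site, $t^{-2/3}X_t\to(9/32)^{1/3}$ in probability.
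\end{remark}

\begin{remark}[Motivation]
Suppose that the front has moved at a small constant speed $v$ for a long time, and replace the live particles by their Poisson equilibrium. At distance $y$ from the front, its intensity is the probability that a walk, run backwards in time, avoids the front. This is about $1-e^{-2vy}$. So about $1/(2v)$ particles are missing ahead of the front, and this number must be the deficit. Moreover, a site has about $2v$ passengers on average. We therefore expect $dT/dy=2D$ and $dL/dy=1/D$. The next theorem makes this heuristic precise.
\end{remark}

\begin{definition}[Deficit equation]
Let $f$ be continuous with $f(0)=0$. A continuous function $\bar D\ge0$ solves the \emph{deficit equation} for $f$ if
\begin{equation}\label{eq:deficit}
\bar D(x)=-f(x)+\int_0^x\frac{dy}{\bar D(y)}+k(x),
\end{equation}
where $k$ is continuous and nondecreasing, $k(0)=0$, and $k$ increases only on $\{\bar D=0\}$.
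\end{definition}

\begin{theorem}[Scaling limit, fixed configurations]\label{T:quenched}
Let $N\to\infty$ along a sequence of positive reals, and let $\eta_N$ be deterministic configurations. Assume that $N^{-1}F_N(\lfloor xN^2\rfloor)\to f(x)$ locally uniformly for a continuous function $f$, and that $\limsup_N\sup_{y\ge N^2}F_N(y)/y<\infty$. Then \eqref{eq:deficit} has a unique solution $\bar D$, and
\[
N^{-1}D(\lfloor xN^2\rfloor)\to\bar D(x),\qquad N^{-3}T_{\lfloor xN^2\rfloor}\to\bar T(x):=2\int_0^x\bar D(y)\,dy,
\]
locally uniformly in probability.
\end{theorem}

\begin{remark}[Source of randomness, near-critical densities]
The motion of the particles contributes no randomness to the limit, and no independence between sites is needed. Theorem~\ref{T:quenched} also covers densities $1+c/N$, which add a term $cx$ to $f$. For Poisson configurations, this corresponds to the near-critical diffusions announced by \cite{ENS}. We do not treat fixed densities other than one.
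\end{remark}

\section{Proofs: Speed of the front}

In this section we determine the speed of the front for a given deficit. Section~\ref{sub:eq} contains the comparison with the Poisson equilibrium, and Section~\ref{sub:ph} identifies the deficit with a number of phantom particles. In Section~\ref{sub:sp} we bound the increments of the front up to errors of order $N$. In Section~\ref{sub:reg} we reduce the error in the upper bound to order $\log^2N$.

\subsection{Poisson equilibrium}\label{sub:eq}

We work in the setting of Theorem~\ref{T:quenched}, fix $a>0$ and drop the index $N$. Set
\begin{gather*}
K:=4a+4\max_{[0,a+1]}|f|+10,\qquad K':=5(K+1)a,\qquad b:=\lceil\log^2N\rceil,\qquad H:=\lceil bN^2\rceil,\\
\zeta:=T_{\lfloor aN^2\rfloor}\wedge\inf\{t:D(X_t)>KN\}\wedge K'N^3 .
\end{gather*}
An event holds \emph{with high probability} (whp) if its probability tends to one. It holds \emph{with overwhelming probability} (wop) if it fails with probability $O(N^{-p})$ for every $p$. Constants $c,C$ may depend on $f$, $a$ and fixed parameters such as $d$ and $\delta$, but not on $N$. Terms $o(\cdot)$ are deterministic and uniform.

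Let $W$ be a rate one simple random walk from $0$, and let $p_t$ be its transition function. Recall that $p_t$ is symmetric and unimodal with $p_t(0)\le C/\sqrt t$, that $\max_{s\le t}W_s$ is stochastically smaller than $|W_t|$, and that $\PP(|W_t|\ge r)\le2e^{-c\min(r^2/t,\,r)}$.

For $0<m\le1$, let $\theta(m)>0$ solve $\cosh\theta-1=m\theta$. Then $\theta(m)\le2m$, and $\theta(m)\sim2m$ as $m\to0$. The exponential martingales of $W$ give, for $r\ge0$,
\begin{align}
&\PP\big(\textstyle\sup_s(W_s-ms)\ge r\big)\le e^{-\theta(m)r},\label{eq:rw1}\\
&\PP(r+W_s+ms>0\text{ for all }s)\le1-e^{-\theta(m)(r+1)}\le2m(r+1),\label{eq:rw2}\\
&\PP(W_s\le-ms\text{ for some }s\ge H/2)\le e^{-m^2H/5}.\label{eq:rw3}
\end{align}

Wop, no particle starting beyond $(a+1)N^2$ reaches $aN^2+1$ by time $K'N^3$. So we may and do replace $\eta(z)$ by $1$ for $z>(a+1)N^2$. We also add one particle on each site $z\le0$. These particles are absorbed at time $0$ and never affect the front. Put $F(y)=0$ for $y\le0$. For large $N$ we then have $\max|F|\le(K/4-2)N$, and
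\[
\omega:=b^{-1}\vee\max\{|F(y)-F(z)|/N:\ |y-z|\le N^{7/4}\}\to0 .
\]
Set $t_0:=\lceil\omega N^2\rceil$. For summable $g$ with total variation $\|\nabla g\|$ and any site $x$, summation by parts gives
\begin{equation}\label{eq:parts}
\Big|\sum_z(\eta(z)-1)g(z)\Big|\le\sum_z|F(z)-F(x)|\,|g(z+1)-g(z)| .
\end{equation}
The right side is at most $KN\|\nabla g\|$. If the variation of $g$ at distance more than $N^{7/4}$ from $x$ is $o(1/N)$, it is at most $\omega N\|\nabla g\|+o(1)$.

Let $\mu$ be the sum over $z\in\mathbb Z$ of the laws of $z+W$. This is the intensity measure of the paths in the Poisson equilibrium of density one. It is stationary and reversible.

\begin{lemma}[Comparison with the equilibrium]\label{L:eq}
Fix $\delta>0$. Let $E$ be a set of paths which depends only on the path from time $t_0$ on, with $\mu(E)<\infty$. Wop, uniformly in $E$, the number of $i$ with $w_i\in E$ differs from $\mu(E)$ by at most $\delta\mu(E)+b$.
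\end{lemma}

\begin{proof}
Apply \eqref{eq:parts} to $g(z)=p_{t_0}(x-z)$. The mean number of particles at $x$ at time $t_0$ is $1+O(\sqrt\omega)+o(1)$, uniformly in $x$. So the number in question is a sum of independent indicators with mean $(1+o(1))\mu(E)$. Bernstein's inequality bounds the failure probability by $2e^{-cb}$.
\end{proof}

We will apply the lemma only to polynomially many sets, indexed by integer times, sites and increments, and by $O(\log N)$ slopes. Hence, wop, it holds for all of them at once, and we may use it at random times and positions of the front.

\begin{definition}[Thinning by a barrier]
A \emph{barrier} with \emph{horizon} $h$ is a deterministic function $\varphi\ge0$ on $(0,h]$. The front \emph{respects} $\varphi$ at time $t$ if $X_t-X_{t-s}\le\varphi(s)$ for $0<s\le h$. For $y\ge1$, set
\begin{align*}
E_\varphi(t,x,y)&:=\{w:\ w(t)=x+y,\ w(t-s)>x-\varphi(s)\text{ for }0<s\le h\},\\
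\rho_\varphi(y)&:=\PP\big(y+W_s>-\varphi(s)\text{ for }0<s\le h\big).
\end{align*}
\end{definition}

If the front respects $\varphi$ at time $t$, the path of a live particle at $X_t+y$ belongs to $E_\varphi(t,X_t,y)$. Of all the constraints imposed by the history of the front, this is the only one we keep. By reversibility, $\mu(E_\varphi(t,x,y))=\rho_\varphi(y)$.

\subsection{Phantom particles}\label{sub:ph}

An absorbed particle with $w_i(t)>X_t$ is a \emph{phantom} at time $t$. Let $G_t$ be the number of phantoms.

\begin{lemma}[Balance of mass]\label{L:mass}
Wop, the following hold.
\begin{enumerate}
\item[(i)] $G_t=D(X_t)+o(N)$ for $t\le\zeta$.
\item[(ii)] $G_t=o(N)$ for $t\le t_0\wedge\zeta$. Moreover, $G_u\le G_t+2b$ for integers $t\ge t_0$ and $t\le u\le(t+1)\wedge\zeta$.
\item[(iii)] If $T_y\le\zeta$, then $-o(N)\le D(y)\le KN+o(N)$ and $L(y)-L(y-1)=o(N)$.
\end{enumerate}
\end{lemma}

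\begin{proof}
Let $Q_t(x):=\#\{i:w_i(0)>x\ge w_i(t)\}-\#\{i:w_i(0)\le x<w_i(t)\}$. Of the particles started on positive sites, $X_t+L(X_t)$ are absorbed by time $t$, and these include all those at or below $X_t$. Counting them gives the identity
\[
G_t=D(X_t)-Q_t(X_t).
\]

Let $0\le x\le aN^2$ and $t\le K'N^3$. We have $\EE Q_t(x)=\sum_z\eta(z)g(z)$ for a function $g$ with $\sum_zg(z)=0$ and $\|\nabla g\|\le2$. So $\EE Q_t(x)=o(N)$ by \eqref{eq:parts}. Both terms of $Q_t(x)$ are sums of independent indicators with mean $O(N^{3/2})$. Therefore, wop, $Q_t(x)=o(N)$ for all such $x$ and all integer $t$.

By Lemma~\ref{L:eq}, at most $2b$ particles cross the edge $(x,x+1)$ during $[t,t+1]$, for integers $t\ge t_0$. The number which cross it during $[0,t_0]$ has mean $O(\sqrt{t_0}+\omega N)$ by \eqref{eq:parts}, so it is $o(N)$ wop. This extends the bound on $Q$ to real times and proves (i). A phantom at time $u$ which was not a phantom at time $t<u$ has crossed $(X_u,X_u+1)$ in between. Since $G_0=0$, this proves (ii).

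Finally, $G\ge0$, and $G$ does not increase at a jump of the front. So (i) gives $-o(N)\le D(y)\le D(y-1)+o(N)$, and (iii) follows.
\end{proof}

Let $t\in[t_0,\zeta]$. Apart from the $o(N)$ phantoms present at time $t_0$, every phantom at time $t$ satisfies $w_i(u)\le X_u$ for some $u\in[t_0,t]$. We will count these using \eqref{eq:rw1}, which gives, for $r\ge-1$,
\begin{equation}\label{eq:line}
\mu\big(w(t)>x,\ w(t-s)\le x-ms-r\text{ for some }s\le t-t_0\big)\le\sum_{y\ge1}e^{-\theta(m)(y+r)}\le\frac{e^{-\theta(m)r}}{\theta(m)} .
\end{equation}

\subsection{Bounds on the speed}\label{sub:sp}

\begin{lemma}[Lower bound]\label{L:low}
Let $d>0$ and $\delta\in(0,1)$. There is $C$ such that, wop, for all $0\le s\le t\le\zeta$ with $D(X_u)\le dN$ on $[s,t]$,
\[
X_t-X_s\ge\frac{1-\delta}{2dN}(t-s)-CN .
\]
\end{lemma}

\begin{proof}
Set $m:=(1-\delta)/(2dN)$. Since $X$ is monotone and $mt_0=o(N)$, we may assume that $s\ge t_0$ and that $s,t$ are integers. Suppose the bound fails, and let $t$ be the first integer at which it does. Then $t-s>CN/m$, and $X_u\ge X_t-m(t-u)-1$ for $u\in[s,t]$.

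Hence every particle with $w(t)>X_t$ and $w(t-r)\le X_t-mr-1$ for some $r\le CN/m$ is a phantom. This set of paths has $\mu$-measure at least $\EE\sup_{r\le CN/m}(W_r-mr)-2$. Write $\hat m=mN$. By Donsker's theorem and Fatou's lemma, the lower limit of this measure divided by $N$ is at least $\EE\sup_{r\le C/\hat m}(B_r-\hat mr)$. As $C\to\infty$, the latter increases to $1/(2\hat m)>d$. For large $C$, Lemma~\ref{L:eq} now contradicts Lemma~\ref{L:mass}(i).
\end{proof}

With $d=K+1$ and $\delta=1/2$ we obtain $C_0$ such that, wop,
\begin{equation}\label{eq:crude}
X_t-X_s\ge m_0(t-s)-C_0N\quad\text{for all }0\le s\le t\le\zeta,\qquad m_0:=\frac1{4(K+1)N}.
\end{equation}
For the rest of this section, fix $d\in(0,K+1]$ and $\delta\in(0,1)$, and set
\[
M_0:=\frac{1+\delta}{2dN},\qquad M_1:=(1+\delta)M_0 .
\]
Note that $M_0\ge m_0$. An integer time $t\in[t_0,\zeta]$ is called \emph{heavy} if $G_t\ge dN$.

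\begin{lemma}[Upper bounds]\label{L:up}
There are $c>0$ and $C_1,C_2\ge1$ such that the following hold wop.
\begin{enumerate}
\item[(i)] If $s,s+1,\dots,t$ are heavy, then $X_t-X_s\le M_0(t-s)+C_1N$.
\item[(ii)] If $t$ is heavy, then $t\ge cN^2$. Moreover, for $0\le u\le2N$, at most $C_2(\sqrt u+b)$ particles are absorbed during $(t,t+u]$. In particular, $X_{t+u}-X_t\le C_2(\sqrt u+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose not, and let $t'$ maximize $X_u-M_0u$ over the integers in $[s,t]$. Then $X_u\le X_{t'}-M_0(t'-u)+1$ for $u\in[s,t']$. For $u\le s$, \eqref{eq:crude} and $M_0\ge m_0$ give
\[
X_u\le X_{t'}-m_0(t'-u)-(C_1-C_0)N .
\]
We apply \eqref{eq:line} to both lines. The first measure is at most $(1+o(1))dN/(1+\delta)$. The second is an arbitrarily small multiple of $N$ if $C_1$ is large. By Lemma~\ref{L:eq}, used with a smaller $\delta$, we get $G_{t'}<dN$, a contradiction.

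(ii) Set $s_*:=\lceil(dN/4)^2\rceil$. The paths which are above $X_t$ at time $t$, and were at or below $X_t$ at some time in $[(t-s_*)\vee t_0,t]$, have $\mu$-measure at most $\sqrt{s_*}$. They account for at most $dN/3$ phantoms. Since $t$ is heavy, this forces $t-s_*\ge t_0$.

If $X_t-X_{t-s_*}>AN$, then \eqref{eq:crude} gives $X_u\le X_t-m_0(t-u)-(A-C)N$ for $u\le t-s_*$. By \eqref{eq:line}, the remaining phantoms number at most $dN/3$ for a large constant $A$, which is impossible. Hence,
\[
X_{t-s_*}\ge X_t-AN .
\]

Let $u\le2N+1$ and $\Delta\le N/2$ be positive integers. Consider a particle which is absorbed during $(t,t+u]$, and no later than $T_{X_t+\Delta}$. It satisfies $w(t-s_*)>X_t-AN$, $w(t)>X_t$ and $\min_{[t,t+u]}w\le X_t+\Delta$. By the central limit theorem, $\PP(y+W_{s_*}>-AN)\le1-c_1$ for all $y\le N$ and some $c_1>0$. So these paths have $\mu$-measure
\[
\sum_{y\ge1}\PP(y+W_{s_*}>-AN)\,\PP\big(\max_{s\le u}W_s\ge y-\Delta\big)\le(1-c_1)(\Delta+\sqrt u)+1 .
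\]
By Lemma~\ref{L:eq}, there are at most $(1-c_1/2)(\Delta+\sqrt u)+b+2$ such particles. This is less than $\Delta$ for $\Delta=\lceil C(\sqrt u+b)\rceil$ with $C$ large. Advancing by $\Delta$ requires $\Delta$ triggers. So the front does not reach $X_t+\Delta$ by time $t+u$, and fewer than $\Delta$ particles are absorbed. Real $u$ are covered by rounding up.
\end{proof}

\subsection{Improving the barrier}\label{sub:reg}

The number of passengers depends on the behaviour of the front on all scales below $N$, so Lemma~\ref{L:up} is not sufficient. We alternate between two steps. A barrier bounds the density of live particles, and this density bounds the speed, which gives a better barrier. Define
\begin{align*}
\varphi_0(s)&:=2C_2(\sqrt s+b)&&\text{with horizon }N,\\
\varphi^M(s)&:=\min\{Ms+3b,\ M_0s+2C_1N\}&&\text{with horizon }H .
\end{align*}

\begin{lemma}[From barrier to density]\label{L:dens}
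There are $\kappa\in(0,1/4]$, $c_2\in(0,1/2]$ and $C$ such that, for large $N$ and all $y\ge1$,
\begin{enumerate}
\item[(i)] $\rho_{\varphi_0}(y)\le CN^{-\kappa}(y+b)$;
\item[(ii)] $\rho_{\varphi^M}(y)\le2(1-c_2)M(y+4b)$ for all $M\in[M_1,N^{-\kappa/2}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use a mixture of exponential martingales, a classical tool for square root boundaries \citep[see][]{Nov}. Set
\[
\Psi(v,s):=\int_0^\infty\big(1-e^{-\lambda v-s(\cosh\lambda-1)}\big)\lambda^{-2\kappa-1}\,d\lambda .
\]
Then $\Psi(y+W_s,b^2+s)$ is a martingale. Up to and including the first violation of the barrier, $y+W_s\ge-C_3\sqrt{b^2+s}$ for a constant $C_3$. For $v\ge-C_3\sqrt s$,
\[
\Psi(v,s)\ge s^\kappa\int_0^\infty\big(1-e^{C_3\lambda-\lambda^2/2}\big)\lambda^{-2\kappa-1}\,d\lambda .
\]
The integral tends to $\infty$ as $\kappa\downarrow0$. Fix $\kappa$ such that it is at least one. Optional stopping gives $N^\kappa\rho_{\varphi_0}(y)\le\Psi(y,b^2)\le C(y+b)^{2\kappa}$.

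(ii) By \eqref{eq:rw3}, passing to an infinite horizon changes $\rho_{\varphi^M}(y)$ by at most $e^{-cb}=o(M)$. Let $V_s:=y+3b+Ms+W_s$. To survive, $V$ must stay positive, and it must satisfy
\begin{equation}\label{eq:second}
V_s>(M-M_0)s-2C_1N\quad\text{for all }s .
\end{equation}
If $V_0\ge1/M$, the claimed bound exceeds one. So assume $V_0<1/M$.

We first show the following. Started anywhere in $[1/M,1/M+1]$, with probability at least some $c_2>0$, the process $V$ stays positive and violates \eqref{eq:second}. By \eqref{eq:rw1} and the central limit theorem, with probability at least $1/4$ we have $W_s>-1/M-Ms$ for all $s\le N^2$ and $0\le W_{N^2}\le3N$. Let $W'_u:=W_{N^2+u}-W_{N^2}$ and $C':=2C_1+4+1/(M_0N)$. It then suffices that
\[
W'_u>-M_1(N^2+u)\text{ for all }u,\qquad W'_u\le-M_0(N^2+u)-C'N\text{ for some }u .
\]
This event does not depend on $M$. Since $M_1N>M_0N$ are constants, Donsker's theorem and \eqref{eq:rw1} show that its probability is bounded away from zero.

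Now let $\psi(v):=1-e^{-\theta(M)(v+1)}$. The process $\psi(V)$, stopped when $V$ first becomes nonpositive, is a nonnegative martingale. Let $\tau$ be the first time $V\ge1/M$, and let $\mathcal A$ be the event that $V$ is positive on $[0,\tau]$. The right side of \eqref{eq:second} increases in $s$. Therefore, by \eqref{eq:rw2} and the previous paragraph, the probability of surviving after $\tau$ is at most $\psi(V_\tau)-c_2\le(1-c_2)\psi(V_\tau)$. So the survival probability is at most
\[
(1-c_2)\EE[\psi(V_\tau);\mathcal A]\le(1-c_2)\psi(V_0)\le2(1-c_2)M(y+3b+1).\qedhere
\]
\end{proof}

\begin{lemma}[From density to speed]\label{L:flux}
Fix $\varepsilon\in(0,1]$. Let $N^{-2}\le m\le N^{-\kappa/2}$, and let $\varphi$ be a barrier with horizon $h$ such that $\rho_\varphi(y)\le2m(y+4b)$ for all $y\ge1$. Wop, the following holds. If the front respects $\varphi$ at all integer times in $[t_1,t_2]$, where $t_1,t_2$ are integers with $t_0+h\le t_1\le t_2\le\zeta$, then
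\[
X_t-X_s\le(1+2\varepsilon)m(t-s)+3b\qquad\text{for all real }t_1\le s\le t\le t_2+1 .
\]
\end{lemma}

\begin{proof}
Let $t\in[t_1,t_2]$ and $1\le u\le u_m:=\lceil m^{-3/2}\rceil$ be integers, and set $\Delta:=\lfloor(1+\varepsilon)mu+2b\rfloor+1$. Suppose that $X_{t+u}-X_t\ge\Delta$. The paths of the next $\Delta$ triggers lie in $\bigcup_yE_\varphi(t,X_t,y)$ and go down to $X_t+\Delta$ or below during $[t,t+u]$. With $W^*:=\max_{s\le u}W_s$, such paths have $\mu$-measure at most
\[
\EE\sum_{y=1}^{W^*+\Delta}2m(y+4b)\le m\,\EE(W^*+\Delta+5b)^2\le m(\sqrt u+\Delta+5b)^2 .
\]
Since $mu\le2m^{1/4}\sqrt u$ and $mb^2\to0$, this is at most $(1+\varepsilon/4)mu+1$. By Lemma~\ref{L:eq}, there are at most $(1+\varepsilon/4)^2mu+b+2<\Delta$ such particles, a contradiction. Hence $X_{t+u}-X_t\le(1+\varepsilon)mu+2b$.

A longer interval is split into pieces of length $u_m$ and one remainder. Since $b/u_m=o(m)$, we obtain the claim for integer times, with $2b$ in place of $3b$. Rounding outwards gives it for real times.
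\end{proof}

\begin{proposition}[Regularity of the front]\label{P:reg}
Wop, whenever $t_*,t_*+1,\dots,t^*$ are heavy,
\[
X_t-X_s\le M_1(t-s)+3b\qquad\text{for all real }t_*+(b-1)H\le s\le t\le t^*+1 .
\]
\end{proposition}

\begin{proof}
Let $M^{(k)}:=(1-c_2/2)^kN^{-\kappa/2}$. We show by induction that
\begin{equation}\label{eq:ind}
X_t-X_s\le M^{(k)}(t-s)+3b\qquad\text{for }t_*+(k+1)H\le s\le t\le t^*+1,
\end{equation}
up to and including the first $k$ with $M^{(k)}<M_1$. This $k$ is $O(\log N)$, hence less than $b-2$, and the proposition follows.

By Lemma~\ref{L:up}(ii), the front respects $\varphi_0$ at all times in $[t_*+N,t^*]$. Lemma~\ref{L:dens}(i) and Lemma~\ref{L:flux}, with $m=N^{-\kappa/2}/2$ and $\varepsilon=1/2$, give \eqref{eq:ind} for $k=0$.

Assume \eqref{eq:ind} for some $k$ with $M:=M^{(k)}\ge M_1$. Together with Lemma~\ref{L:up}(i), it shows that the front respects $\varphi^M$ at all integer times in $[t_*+(k+2)H,t^*]$. Apply Lemma~\ref{L:dens}(ii) and Lemma~\ref{L:flux} with $m=(1-c_2)M$ and $\varepsilon=c_2/4$. Since $(1+c_2/2)(1-c_2)\le1-c_2/2$, this gives \eqref{eq:ind} for $k+1$.
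\end{proof}

\section{Proofs: Passengers and scaling limit}

We bound the number of passengers from above in Section~\ref{sub:pu} and from below in Section~\ref{sub:pl}. The two theorems are proved in Sections~\ref{sub:T2} and~\ref{sub:T1}. For sites $y_1\le y_2$, we write $\Delta y:=y_2-y_1$, $\Delta L:=L(y_2)-L(y_1)$ and $\Delta T:=T_{y_2}-T_{y_1}$.

\subsection{Upper bound}\label{sub:pu}

In the next lemma, the deletion property takes the place of the Mecke formula for Poisson processes.

\begin{lemma}[Counting passengers]\label{L:pass}
Let $\varphi$ be a barrier with horizon $h$, and let $h<r\le r'$. For an absolute constant $C$, set
\[
\Lambda:=1+C\log\frac{r'-h}{r-h}+\frac{CKN}{\sqrt{r-h}} .
\]
\begin{enumerate}
\item[(i)] For all $x$ and $y\ge1$, we have $\sum_i\sup_{r\le t\le r'}\PP\big(w_i\in E_\varphi(t,x,y)\big)\le\Lambda\rho_\varphi(y)$.
\item[(ii)] Fix $\delta>0$ and a finite set $J$ of sites. Let $\mathcal N$ be the number of passengers of those $y\in J$ for which $T_y\in[r,r']$ and the front respects $\varphi$ at time $T_y-$. Wop, $\mathcal N\le(1+\delta)\Lambda\rho_\varphi(1)|J|+b$.
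\end{enumerate}
\end{lemma}

\begin{proof}
(i) Decompose according to the position at time $t-h$ and reverse time on $[t-h,t]$. It then suffices to show that $\sum_z\eta(z)g(z'-z)\le\Lambda$ for all $z'$, where $g:=\sup_{r-h\le t\le r'-h}p_t$. We have $\|\partial_tp_t\|_1\le\|\nabla p_{t/2}\|^2\le C/t$, so $\sum_zg(z)\le1+C\log((r'-h)/(r-h))$. Since $g$ is unimodal, $\|\nabla g\|\le C/\sqrt{r-h}$. Now use \eqref{eq:parts}.

(ii) Let $I$ be a finite set of particles, and let $T^I_y$ be the hitting times in the system without them. These times are independent of $(w_i)_{i\in I}$. Suppose that all $i\in I$ are counted in $\mathcal N$. By the deletion property, each of them satisfies $w_i\in E_\varphi(T^I_y,y-1,1)$ for some $y\in J$ with $T_y^I\in[r,r']$. This has probability at most $\prod_{i\in I}a_i$, where
\[
a_i:=\sum_{y\in J}\sup_{r\le t\le r'}\PP\big(w_i\in E_\varphi(t,y-1,1)\big).
\]
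By (i), $\sum_ia_i\le A:=\Lambda\rho_\varphi(1)|J|$. So the $k$th factorial moment of $\mathcal N$ is at most $A^k$, and $\EE(1+\delta)^{\mathcal N}\le e^{\delta A}$. Markov's inequality gives $\PP(\mathcal N>(1+\delta)A+b)\le(1+\delta)^{-b}$.
\end{proof}

\begin{proposition}[Stretches of large deficit]\label{P:up}
Fix $d,\delta>0$. Whp, for all $y_1\le y_2$ with $T_{y_2}\le\zeta$ and $D\ge dN$ on $[y_1,y_2]$,
\[
\Delta T\ge2(1-\delta)dN\Delta y-\delta N^3,\qquad\Delta L\le(1+\delta)\frac{\Delta y}{dN}+\delta N .
\]
\end{proposition}

\begin{proof}
We may assume that $d\le K+1$ and that $\delta$ is small. It suffices to prove the bounds with $\delta$ replaced by an absolute multiple of $\delta$. Use Section~3 with $(1-\delta)d$ in place of $d$, so that $2M_1=(1+O(\delta))/(dN)$.

Set $t_*:=\lfloor T_{y_1}\rfloor$ and $t^*:=\lfloor T_{y_2}\rfloor$. By Lemma~\ref{L:mass}(i) and (ii), the times $t_*,\dots,t^*$ are heavy. Lemma~\ref{L:up} gives $\Delta y\le M_0(\Delta T+1)+C_1N+C_2(1+b)$, which is the first claim. For the second, we split the sites $y\in(y_1,y_2]$ into four classes.

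\medskip\noindent\textbf{Step 1: Sites with $T_y\le t_*+N$.} By Lemma~\ref{L:up}(ii), they have $O(\sqrt N)$ passengers in total.

\medskip\noindent\textbf{Step 2: Sites with $T_y>t_*+N$ and $T_{y-1}<t_*+bH$.} By Lemma~\ref{L:up}, they form an interval of length $O(b^2N)$, and the front respects $\varphi_0$ at each such $T_y-$. Apply Lemma~\ref{L:pass}(ii) with $[r,r']=[cN^2,K'N^3]$, so that $\Lambda=O(\log N)$, simultaneously to all intervals $J\subset[1,aN^2]$. By Lemma~\ref{L:dens}(i), these sites have $O(b^4N^{1-\kappa})=o(N)$ passengers.

\medskip\noindent\textbf{Step 3: Sites with $T_{y-1}\ge t_*+bH$ and $T_y-T_{y-1}>b^3$.} By Proposition~\ref{P:reg}, at time $T_y-$ the front respects the barrier $\varphi_1$ with horizon $H$ given by
\[
\varphi_1(s):=0\ \text{ for }s\le b^3,\qquad\varphi_1(s):=M_1s+3b\ \text{ for }s>b^3 .
\]
Let $\mathcal A$ be the event that $1+W$ is positive on $[0,b^3]$. Then $\EE[1+W_{b^3};\mathcal A]=1$ and $\PP(\mathcal A)\le Cb^{-3/2}$. By the Markov property at time $b^3$, \eqref{eq:rw2} and \eqref{eq:rw3},
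\[
\rho_{\varphi_1}(1)\le2M_1\EE\big[2+W_{b^3}+M_1b^3+3b;\mathcal A\big]+e^{-cb}=(1+o(1))\,2M_1 .
\]
Cover $[bH,K'N^3]$ by $O(\log N)$ windows of the form $[r,(1+\delta)r]$. For each of them, $\Lambda\le1+O(\delta)$, and the sites $y\in(y_1,y_2]$ with $T_y$ in the window form an interval. By Lemma~\ref{L:pass}(ii), applied to all windows and intervals, this class has at most $(1+O(\delta))\,2M_1\Delta y+O(b^2)$ passengers.

\medskip\noindent\textbf{Step 4: Sites with $T_{y-1}\ge t_*+bH$ and $T_y-T_{y-1}\le b^3$.} At time $T_{y-1}$ the front respects $\varphi_2(s):=M_1s+3b$ with horizon $H$. By \eqref{eq:rw2} and \eqref{eq:rw3}, $\rho_{\varphi_2}(n)\le2M_1(n+4b)$. Wop, no particle started in $[1,(a+1)N^2]$ moves by more than $b^4$ within time $b^3$, up to time $K'N^3$. So each passenger of $y$ and the trigger of $y$ are two particles which are alive at time $T_{y-1}$ and have paths in
\[
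\bigcup_{n\le b^4+1}E_{\varphi_2}(T_{y-1},y-1,n).
\]
Let $\mathcal N'$ count all such ordered pairs, over all $y\le aN^2$ with $T_{y-1}\in[bH,K'N^3]$. Deleting the two particles does not change $T_{y-1}$. So Lemma~\ref{L:pass}(i), with $\Lambda=O(\log N)$, gives
\[
\EE\mathcal N'\le aN^2\Big(\Lambda\sum_{n\le b^4+1}2M_1(n+4b)\Big)^2=O(b^{17}).
\]
Whp, $\mathcal N'\le\sqrt N$. Adding the four contributions completes the proof.
\end{proof}

\subsection{Lower bound}\label{sub:pl}

The lower bound needs no regularity of the front. Passengers occur at a rate which is quadratic in the jump rate, so an irregular speed can only increase their number.

\begin{proposition}[Lower bound for passengers]\label{P:low}
Fix $\alpha,\delta>0$. Whp, for all $y_1\le y_2$ with $T_{y_2}\le\zeta$,
\[
\Delta L\ge\frac{4\alpha}N\Delta y-\frac{2\alpha^2}{N^2}\Delta T-\delta N .
\]
\end{proposition}

\begin{proof}
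Let $\mathcal F_t$ be generated by the times $T_y$, the triggers and the passengers of all sites $y\le X_t$. Let $I$ be a finite set of particles started on positive sites. The event that exactly these are absorbed during $(0,t]$ is an intersection of two conditions. The first involves only $(w_i)_{i\in I}$. The second is that every other particle started on a positive site stays above the front which $I$ generates on its own. Hence, given $\mathcal F_t$, the live particles are independent, and each is conditioned to stay above $(X_s)_{s\le t}$.

For a live particle $i$, let $q_i(t)$ be the probability that an independent walk from $w_i(0)$ stays above $(X_s)_{s\le t}$. Set
\[
\gamma_i(t):=\tfrac12\PP(w_i(t)=X_t+1\mid\mathcal F_t).
\]
Call a live particle \emph{young} if $q_i(t)\ge1/b$. In this case $\gamma_i(t)\le\bar\gamma(t):=Cb/\sqrt t$. Let $S(t)$ be the sum of $\gamma_i(t)$ over the young particles.

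Let $Y_t$ count the jumps of the front whose trigger was young just before the jump. Let $Y'_t$ count those among them which have at least one passenger. Intensities with respect to $(\mathcal F_t)$ are conditional expectations of the intensities in the full filtration \citep[Chapter~II]{Bre}. So $Y$ has intensity $S$. With $S':=(S-\bar\gamma)^+$, the intensity of $Y'$ is at least
\[
\sum_{j\text{ young}}\gamma_j\Big(1-\prod_{k\ne j\text{ young}}(1-2\gamma_k)\Big)\ge S'\big(1-e^{-2S'}\big).
\]
Put $v:=\alpha/N$. If $S'\le1/b$, the right side is at least $2(1-1/b)S'^2$, and $2S'^2\ge4vS'-2v^2$. If $S'>1/b$, it is at least $4vS'$ for large $N$. In both cases, the intensity of $Y'$ is at least
\begin{equation}\label{eq:int}
(1-1/b)\big(4vS-4v\bar\gamma-2v^2\big).
\end{equation}
Here, $\int_0^{K'N^3}v\bar\gamma(t)\,dt=O(b\sqrt N)$.

By the definition of $\zeta$, we have $Y_\zeta\le aN^2$ and $Y'_\zeta=O(N)$. By Doob's inequality, whp, $Y$ and $Y'$ differ from their compensators on $[0,\zeta]$ by at most $N^{3/2}$ and $N^{3/4}$, respectively.

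It remains to bound the number of triggers which are not young. While $i$ is alive, $q_i$ can be computed from the front of the system without $i$, which is independent of $w_i$. Let $t_i$ be the infimum of the times at which this version of $q_i$ is below $1/b$. By right continuity, $i$ is alive at time $t_i$ with probability at most $1/b$. Only the $O(N^2)$ particles started in $[1,(a+1)N^2]$ matter. So, whp, $X_\zeta-Y_\zeta\le N^2/\sqrt b$.

Since $\Delta L\ge Y'_{T_{y_2}}-Y'_{T_{y_1}}$, integrating \eqref{eq:int} over $[T_{y_1},T_{y_2}]$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T:quenched}}\label{sub:T2}

We proceed in four steps. We remove the stopping time, show that limits are continuous, identify them, and prove uniqueness.

\medskip\noindent\textbf{Step 1: Whp, $\zeta=T_{\lfloor aN^2\rfloor}$.} By \eqref{eq:crude} and the choice of $K'$, we have $\zeta<K'N^3$. Suppose that $\zeta=T_{y_2}$ with $D(y_2)>KN$. Let $y_1-1$ be the last site before $y_2$ at which $D<KN/2$. Then $D(y_1)\le KN/2+o(N)$ by Lemma~\ref{L:mass}(iii). Proposition~\ref{P:up}, with $d=K/2$ and $\delta=1/2$, gives $\Delta L\le2N$. Hence,
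\[
D(y_2)\le KN/2+o(N)+2N+2\max|F|<KN,
\]
a contradiction.

\medskip\noindent\textbf{Step 2: Limits are continuous.} Realize all systems on one probability space. Every subsequence has a further one along which the following is true almost surely. For all rational $d,\delta,\alpha$, the conclusions of Step~1, Lemmas~\ref{L:mass} and~\ref{L:low}, and Propositions~\ref{P:up} and~\ref{P:low} hold for large $N$. Fix such an outcome.

The functions $N^{-1}L(\lfloor xN^2\rfloor)$ and $N^{-3}T_{\lfloor xN^2\rfloor}$ are nondecreasing and bounded on $[0,a]$. By Helly's theorem they have pointwise subsequential limits. Let $(\bar L,\bar T)$ be any such limit, and set $\bar D:=\bar L-f$. Then $\bar D\ge0$ by Lemma~\ref{L:mass}(iii).

Suppose that $\bar L(x+)-\bar L(x-)>2d$ for some $x$ and some rational $d>0$, where $\bar L(0-):=0$ and $\bar L(a+):=\bar L(a)$. Let $\varepsilon>0$ be so small that $f$ differs from $f(x)$ by less than $d/4$ within distance $\varepsilon$ of $x$. Let $y_1$ be the first site beyond $(x-\varepsilon)N^2$ with $L(y_1)\ge(\bar L(x-)+3d/2)N$. By Lemma~\ref{L:mass}(iii), $L(y_1)$ exceeds this level by $o(N)$.

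Since $\bar L(x-)\ge f(x)$, we have $D\ge dN$ from $y_1$ up to $((x+\varepsilon)\wedge a)N^2$. Proposition~\ref{P:up} gives $\bar L(x+)\le\bar L(x-)+3d/2+2\varepsilon/d$, which is false for small $\varepsilon$. So $\bar L$ is continuous, and by monotonicity the convergence to $\bar L$ is uniform.

\medskip\noindent\textbf{Step 3: Identification of the limit.} Let $0\le x_1<x_2\le a$, and take minima and maxima over $[x_1,x_2]$. Lemma~\ref{L:low} and Proposition~\ref{P:up} give
\[
2\min\bar D\le\frac{\bar T(x_2)-\bar T(x_1)}{x_2-x_1}\le2\max\bar D,\qquad\frac{\bar L(x_2)-\bar L(x_1)}{x_2-x_1}\le\frac1{\min\bar D}.
\]
Therefore $\bar T(x)=2\int_0^x\bar D(y)\,dy$, and $d\bar L\le dx/\bar D$ on $\{\bar D>0\}$.

By Proposition~\ref{P:low}, $d\bar L\ge(4\alpha-4\alpha^2\bar D)\,dx$ for every rational $\alpha>0$. The supremum of the bracket over $\alpha$ is $1/\bar D$. So $1/\bar D$ is integrable and $d\bar L\ge dx/\bar D$, with equality on $\{\bar D>0\}$. That is, $\bar D$ solves \eqref{eq:deficit} on $[0,a]$.

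\medskip\noindent\textbf{Step 4: Uniqueness.} Let $\bar D_1,\bar D_2$ be two solutions with $\bar D_1(x)>\bar D_2(x)$. Let $x_0$ be the last point before $x$ at which they agree. On $(x_0,x]$ we have $\bar D_1>0$, so $k_1$ is constant there, and $1/\bar D_1<1/\bar D_2$. Hence $\bar D_1-\bar D_2$ is nonincreasing on $[x_0,x]$, a contradiction.

Thus all subsequential limits coincide, which gives uniform convergence in probability on $[0,a]$. Since $a$ was arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{T:iid}}\label{sub:T1}

Set $N=t^{1/3}$. By Donsker's theorem, $N^{-1}F(\lfloor xN^2\rfloor)$ converges in distribution to $f=-\sigma B$, where $B$ is a Brownian motion. By the strong law of large numbers, $\sup_{y\ge N^2}F(y)/y\to0$. By Skorokhod's representation theorem, along any sequence $N\to\infty$ there are copies $\eta_N$ of $\eta$ for which both convergences hold almost surely. We apply Theorem~\ref{T:quenched} conditionally on these configurations.

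For $\sigma=0$, the function $\sqrt{2x}$ solves \eqref{eq:deficit} with $k=0$. For $\sigma>0$, a Bessel process $R$ of dimension $1+2/\sigma^2>1$, started in $0$, satisfies
\[
R(x)=B(x)+\frac1{\sigma^2}\int_0^x\frac{dy}{R(y)}
\]
for a Brownian motion $B$ \citep[Section~XI.1]{RY}. So $\sigma R$ solves \eqref{eq:deficit} for $f=-\sigma B$, again with $k=0$. By uniqueness, $\bar D$ has the law stated in the theorem.

The function $\bar T$ is continuous and strictly increasing. Since $\bar T(x)$ has the law of $x^{3/2}\bar T(1)$, it tends to $\infty$ almost surely. Therefore the convergence of $N^{-3}T_{\lfloor xN^2\rfloor}$ to $\bar T$ implies that the inverse functions $N^{-2}X_{sN^3}$ converge to $\bar X_s$, locally uniformly in $s$.\qed

\end{document}
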